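\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Om}{\Omega}
\newcommand{\Omm}{\Omega^M}
\newcommand{\clOmm}{\overline{\Omega}{}^M}
\newcommand{\clOmC}{\overline{\Omega}{}^C}
\newcommand{\bdy}{\partial}
\newcommand{\bdym}{\partial_M}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
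\newcommand{\ga}{\gamma}
\newcommand{\Np}{N^{1,p}}
\newcommand{\bCp}{\overline{C}_p}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{The Dirichlet problem for $p$-harmonic functions with respect to
noncompact Mazurkiewicz boundaries, and the $p$-Martin boundary of simply
connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
We solve the Dirichlet problem for $p$-harmonic functions with Mazurkiewicz
boundary values in every bounded domain, in $\R^n$ and in metric spaces.
All bounded continuous, and even quasicontinuous, functions are resolutive,
and the Kellogg property holds. Compactness of the boundary is replaced by a
comparison principle along $p$-almost every curve. We also describe the null
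sets of the capacity $\bCp$ of Bj\"orn, Bj\"orn and Shanmugalingam, which
answers their question about inaccessible points. For every bounded simply
connected planar domain and every $1<p<\infty$ we then show that the
$p$-Martin boundary is Carath\'eodory's prime end boundary and that all prime
ends are regular. The main step is a boundary Harnack inequality in conformal
coordinates, with constants depending only on $p$.}

\bigskip
\noindent{\small\emph{Key words and phrases}:
boundary Harnack inequality, capacity, comparison principle, Dirichlet problem,
inaccessible point, Kellogg property, Martin boundary, Mazurkiewicz distance,
metric space, $p$-harmonic function, Perron method, prime end, resolutive.}

\section{Introduction}

Cut infinitely many parallel slits into a rectangle, so that they accumulate
at one of its sides. Every slit in this comb has two banks, and one would like
to prescribe boundary values on each bank separately. But the banks do not
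form a compact space, and the segment at which they accumulate cannot be reached
from within the domain. Do such boundary values still determine a $p$-harmonic
function? And which boundary do the $p$-harmonic functions themselves see?

We answer the first question for all bounded domains, in $\R^n$ as well as in
complete doubling metric spaces with a $p$-Poincar\'e inequality. We answer the
second one for all bounded simply connected domains in the plane. No regularity
of the boundary is assumed, and $1<p<\infty$ is arbitrary.

In $\R^n$, the \emph{$p$-harmonic functions} are the continuous weak solutions of
\[
 \dvg(|\nabla u|^{p-2}\nabla u)=0.
\]
The \emph{Mazurkiewicz distance} $d_M(x,y)$ in a domain $\Om$ is the infimum of
the diameters of the connected subsets of $\Om$ containing $x$ and $y$. The
points added when completing $(\Om,d_M)$ form the \emph{Mazurkiewicz boundary}
$\bdym\Om$. For harmonic functions, the Dirichlet problem with data on this
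boundary is the ramified problem of Brelot~\cite{Brelot}.

The nonlinear theory was initiated by
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBSdir}. They introduced a capacity $\bCp$
which sees the boundary from inside $\Om$. For continuous and for quasicontinuous
Sobolev data, they showed that the upper and lower Perron solutions agree and are
not affected by changes on sets of $\bCp$-capacity zero. For this they needed
$\bdym\Om$ to compactify $\Om$, i.e.\ $\Om$ to be finitely connected at the
boundary. Other compactifications and the Kellogg property were studied in
Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBSj} and A.~Bj\"orn~\cite{ABkellogg}, and the comb
in A.~Bj\"orn~\cite{ABcomb}. Noncompact prime end boundaries were treated by
Estep--Shanmugalingam~\cite{ES} and Adamowicz--Shanmugalingam~\cite{AS}. Their
resolutivity results are for Lipschitz and Sobolev data, and rely on a hypothesis
on the ends of $\Om$ \cite[Assumption~4.7]{ES}. The Kellogg property was obtained
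in \cite{AS} for those continuous functions which are resolutive.

Our first main result, Theorem~\ref{thm-main}, has no such restrictions.
\emph{In every bounded domain, and for every bounded continuous $f$ on
$\bdym\Om$, there is exactly one bounded $p$-harmonic function which attains the
boundary values $f$ outside a set of $\bCp$-capacity zero. It is the Perron
solution of $f$.} In fact, all bounded quasicontinuous functions on $\bdym\Om$
are resolutive, whether or not they have Sobolev extensions.

Compactness is replaced by a comparison principle in which no boundary appears.
\emph{If $v$ is subharmonic and bounded from above, $u$ is superharmonic and
bounded from below, and\/ $\liminf(v-u)\le0$ along $p$-almost every curve
leaving\/ $\Om$, then $v\le u$.} For constant $u$ this is a statement about
asymptotic paths, of the kind studied by Fuglede~\cite{Fuglede},
Lewis--Rossi--Weitsman~\cite{LRW} and Heinonen~\cite{Heinonen}. In our case $v-u$
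is not subharmonic, and the energies of $u$ and $v$ may be infinite. The same
curves describe the null sets of $\bCp$. It follows that the inaccessible boundary
points always have zero capacity, which solves the open problem
in~\cite[Section~10]{BBSdir}.

The second question concerns the Martin boundary, which consists of the limits
of normalized Green functions. For $p=2$ and simply connected planar domains it
coincides with Carath\'eodory's prime end boundary, by conformal invariance. For
$p\ne2$ there is no such invariance. Lewis--Nystr\"om~\cite{LN} proved that in
Lipschitz domains in $\R^n$, ratios of positive $p$-harmonic functions vanishing
on a part of the boundary are H\"older continuous there. They also identified the
$p$-Martin boundary with the Euclidean one for certain such domains, including
convex and $C^1$ domains. In the plane, Bennewitz--Lewis~\cite{BL} showed that
such ratios are bounded in quasidiscs. We know of no description of the
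$p$-Martin boundary for $p\ne2$ even for general Jordan domains.

Our second main result consists of Theorems~\ref{thm-Dir-prime}
and~\ref{thm-Martin}. \emph{For every bounded simply connected planar domain and
every $p$, the $p$-Martin boundary is Carath\'eodory's prime end boundary, and
the Dirichlet problem with continuous data on this boundary has a solution which
is continuous at every prime end.} The identification follows from the H\"older
continuity of ratios in conformal coordinates, Theorem~\ref{thm-BHI}. Our
starting point is the inequality $|\nabla h|\simeq h/\dist(\,\cdot\,,\bdy\Om)$
for capacitary functions, due to Lewis--Nystr\"om--Poggi-Corradini~\cite{LNP}.
From this one function we build explicit barriers, by letting its exponent vary
along the boundary. The result resembles the linear theorem of
Anderson--Schoen~\cite{AndSch} for negatively curved manifolds. For the nonlinear
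Dirichlet problem at infinity on hyperbolic spaces, see
Holopainen--Lang--V\"ah\"akangas~\cite{HLV}.

The paper is organized as follows. Section~\ref{sect-prelim} contains background
material. The comparison principle is proved in Section~\ref{sect-comp}, the null
sets of $\bCp$ are described in Section~\ref{sect-cap}, and Perron solutions are
treated in Section~\ref{sect-Perron}.
Sections~\ref{sect-plane}--\ref{sect-Martin} deal with planar domains and can be
read independently of the earlier ones. Examples are given in
Section~\ref{sect-ex}.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{Throughout the paper\/ $1<p<\infty$. In
Sections~\ref{sect-prelim}--\ref{sect-Perron}, $X=(X,d,\mu)$ is a complete metric
space with a doubling measure supporting a $p$-Poincar\'e inequality, and\/
$\Om\subset X$ is a bounded domain with $C_p(X\setm\Om)>0$.}

\medskip

Here $C_p$ is the Sobolev capacity. The space $X$ is proper and quasiconvex. Our
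terminology is that of \cite{BBSdir}, and proofs of the facts recalled below can be
found in Bj\"orn--Bj\"orn~\cite{BBbook}. The minimal $p$-weak upper gradient of
$u$ is denoted by $g_u$, and $\Np$ is the Newtonian space. In $\R^n$ we have
$g_u=|\nabla u|$, and $\Np$ consists of the quasicontinuous functions in $W^{1,p}$.

A family of rectifiable curves has \emph{zero $p$-modulus} if there is a Borel
function $0\le\rho\in L^p(X)$ with $\int_\ga\rho\,ds=\infty$ for all its members.
A property holds for \emph{$p$-a.e.}\ curve if it fails only for such a family.
Each function in $\Np(X)$ is absolutely continuous on $p$-a.e.\ curve, and each set
of zero $C_p$-capacity is avoided by $p$-a.e.\ curve. Differentiation along curves
gives the chain rule
\begin{equation}\label{eq-chain}
 g_{\Theta(f_1,\dots,f_k)}\le\sum_{i=1}^k|\bdy_i\Theta(f_1,\dots,f_k)|\,g_{f_i}
 \quad\text{a.e.}
\end{equation}
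for $\Theta\in C^1(\R^k)$ and bounded $f_i\in\Np_{\rm loc}(\Om)$. The space
$\Np_0(\Om)$ consists of the functions whose zero extensions belong to $\Np(X)$,
and
\begin{equation}\label{eq-Fried}
 \int_\Om|\phi|^p\,d\mu\le C_\Om\int_\Om g_\phi^p\,d\mu
 \quad\text{for }\phi\in\Np_0(\Om).
\end{equation}

A function $u\in\Np_{\rm loc}(\Om)$ is a \emph{superminimizer} if
\[
 \int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_{u+\phi}^p\,d\mu
 \quad\text{whenever }0\le\phi\in\Np_0(\Om).
\]
It is \emph{$p$-harmonic} if it is continuous and this holds for $\phi$ of
arbitrary sign. Superharmonic functions are as in
\cite[Section~6]{BBSdir}, and $v$ is a subminimizer, or subharmonic, if $-v$ is a
superminimizer, or superharmonic. We use the following properties.

Superharmonic functions are lower semicontinuous, and their truncations from
above are superharmonic. A bounded superharmonic function $u$ is a superminimizer,
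and by the weak Harnack inequality its mean values over $B(x,r)$ tend to $u(x)$, as
$r\to0$, for every $x$. If $u$ is superharmonic in an open set $G\subset\Om$ and
$M\in\R$, then the function which equals $\min\{u,M\}$ in $G$ and $M$ in
$\Om\setm G$ is superharmonic in $\Om$, provided that it is lower semicontinuous
(the pasting lemma).

For $\phi\in\Np(\Om)$, let $R\phi$ be the lower semicontinuously regularized
solution of the obstacle problem with $\phi$ both as obstacle and as boundary
values. It is superharmonic,
\begin{equation}\label{eq-R}
 R\phi-\phi\in\Np_0(\Om)
 \quad\text{and}\quad
 \|g_{R\phi}\|_{L^p(\Om)}\le\|g_\phi\|_{L^p(\Om)}.
\end{equation}
If $\phi\ge c$ in an open set, then $R\phi\ge c$ everywhere in that set.

We write $\Omm=(\Om,d_M)$, denote its completion by $\clOmm$, and let
$\bdym\Om=\clOmm\setm\Om$. Balls in $\clOmm$ are denoted by $B^M$. The metrics
$d\le d_M$ are locally comparable in $\Om$. Hence the identity extends to a
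$1$-Lipschitz map $\Phi:\clOmm\to\overline\Om$ taking $\bdym\Om$ into $\bdy\Om$.

\begin{deff}
An \emph{exit curve} is a rectifiable curve $\ga:[0,l_\ga]\to X$, parameterized by
arc length, such that $l_\ga>0$, $\ga([0,l_\ga))\subset\Om$ and
$\ga(l_\ga)\in\bdy\Om$.
\end{deff}

As $d_M(\ga(s),\ga(t))\le|s-t|$, an exit curve also has an end point
$\hat\ga\in\bdym\Om$. Limits \emph{along} $\ga$ are taken as $t\to l_\ga-$, and
$\sup_\ga$ is the supremum over $\ga([0,l_\ga))$. Every function in $\Np_0(\Om)$
tends to $0$ along $p$-a.e.\ exit curve.

\begin{lem}\label{lem-sum}
If $\psi_j\ge0$ and $\sum_j\|\psi_j\|_{\Np(\Om)}<\infty$, then
$\sum_j\sup_\ga\psi_j<\infty$ for $p$-a.e.\ exit curve $\ga$.
\end{lem}

\begin{proof}
Choose Borel majorants $\tilde\psi_j$ and upper gradients $g_j$ of $\psi_j$ such
that $\sum_j(\tilde\psi_j+g_j)\in L^p(\Om)$. This sum has a finite integral over
$p$-a.e.\ exit curve, and
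$\sup_\ga\psi_j\le l_\ga^{-1}\int_\ga\tilde\psi_j\,ds+\int_\ga g_j\,ds$.
\end{proof}

For a Borel function $\rho:X\to[1,\infty]$ and a nonempty closed set $A$, let
$\dist_\rho(x,A)$ be the infimum of $\int_\ga\rho\,ds$ over all rectifiable curves
in $X$ from $x$ to $A$. It is $0$ on $A$. The next lemma is standard.

\begin{lem}\label{lem-dist}
If $\rho$ is lower semicontinuous, then $\dist_\rho(\,\cdot\,,A)$ is the pointwise
increasing limit of nonnegative Lipschitz functions having $\rho$ as an upper
gradient.
\end{lem}

\begin{proof}
Let $\rho_j\ge1$ be bounded continuous functions increasing to $\rho$. Then
$h_j=\dist_{\rho_j}(\,\cdot\,,A)$ is Lipschitz, by quasiconvexity, and has the upper
gradient $\rho_j\le\rho$. Assume that $L=\lim_jh_j(x)<\infty$, and take curves
$\ga_j$ from $x$ to $A$ with $\int_{\ga_j}\rho_j\,ds<L+1/j$. Their lengths are
bounded. By the Arzel\`a--Ascoli theorem, a reparameterized subsequence converges
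uniformly to a rectifiable curve $\ga$ from $x$ to $A$. For each $k$,
\[
 \int_\ga\rho_k\,ds\le\liminf_{j\to\infty}\int_{\ga_j}\rho_k\,ds\le L,
\]
and so $\dist_\rho(x,A)\le L$ by monotone convergence.
\end{proof}

\section{A comparison principle along curves}\label{sect-comp}

The following theorem takes over the role played by compactness in
\cite[Section~7]{BBSdir}.

\begin{thm}\label{thm-comp}
Let $u$ be superharmonic and bounded from below in\/ $\Om$, and let $v$ be
subharmonic and bounded from above in\/ $\Om$. If $c\in\R$ and
$c<\sup_\Om(v-u)$, then the exit curves $\ga$ such that $v-u\ge c$ on
$\ga([0,l_\ga))$ form a family of positive $p$-modulus.

In particular, if\/ $\liminf(v-u)\le0$ along $p$-a.e.\ exit curve, then $v\le u$
in\/ $\Om$.
\end{thm}

Comparison principles on parabolic manifolds, for functions of finite energy, were
obtained by Holopainen--Pigola--Veronelli~\cite{HPV}. To do without finite energy
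we use a Caccioppoli inequality for the pair $(u,v)$. Its point is that the
right-hand side only involves the set where $v>u$.

\begin{lem}\label{lem-Cacc}
Let $u$ be a superminimizer and $v$ a subminimizer in\/ $\Om$, both with values
in\/ $[0,1]$, and let $w=(v-u)_+$. If $\zeta\ge0$ is Lipschitz with compact support
in\/ $\Om$, then
\[
 \int_\Om w^{p+2}(g_u+g_v)^p\zeta^p\,d\mu\le C\int_\Om w^2g_\zeta^p\,d\mu,
\]
where $C$ only depends on $p$.
\end{lem}

\begin{proof}
Put $a=g_v$, $b=g_u$, $g=a+b$ and $\eta=\zeta^p$. All integrals are taken over
the support of $\zeta$. Let $F=F(u,v)$ be a $C^1$ function such that $F\ge0$ and
$F_u\le0\le F_v$ on $[0,1]^2$. For small $t>0$, \eqref{eq-chain} gives
\[
 g_{v-tF\eta}\le(1-tF_v\eta)a+t|F_u|\eta b+tFg_\eta .
\]
Since $v$ is a subminimizer, $\int a^p\,d\mu\le\int g_{v-tF\eta}^p\,d\mu$.
Differentiating the resulting inequality at $t=0$, we obtain
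\begin{equation}\label{eq-var-v}
 \int a^{p-1}(F_va-|F_u|b)\eta\,d\mu\le\int a^{p-1}Fg_\eta\,d\mu .
\end{equation}
In the same way, comparing $u$ with $u+tF\eta$ gives
\begin{equation}\label{eq-var-u}
 \int b^{p-1}(|F_u|b-F_va)\eta\,d\mu\le\int b^{p-1}Fg_\eta\,d\mu .
\end{equation}
Consider the finite integrals
\begin{gather*}
 I=\int_{g>0}w^pg^{p-2}(a-b)^2\eta\,d\mu,\qquad
 J=\int w^{p+2}g^p\eta\,d\mu,\\
 K=\int w^{p+1}g^{p-1}g_\eta\,d\mu .
\end{gather*}
Add \eqref{eq-var-v} and \eqref{eq-var-u} with $F=w^{p+1}$. As
$g^{p-2}(a-b)^2\le C(a^{p-1}-b^{p-1})(a-b)$, this shows that $I\le CK$.

Next take $F=w^{p+2}(1+v)$. Then $F_v=|F_u|+w^{p+2}$ and $|F_u|\le Cw^{p+1}$, so
\eqref{eq-var-v} yields
\[
 \int w^{p+2}a^p\eta\,d\mu\le C\int w^{p+1}g^{p-1}|a-b|\eta\,d\mu+2K .
\]
From $g\le2a+|a-b|$ and Young's inequality we get
$g^p\le C(a^p+g^{p-1}|a-b|)$. Hence, by the Cauchy--Schwarz inequality,
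\[
 J\le C\int w^{p+1}g^{p-1}|a-b|\eta\,d\mu+CK\le C\sqrt{IJ}+CK .
\]
Together with $I\le CK$, this gives $J\le CK$. Finally, H\"older's inequality for
the measure $w^2\,d\mu$ shows that
\[
 K\le p\int(wg\zeta)^{p-1}g_\zeta\,w^2\,d\mu
 \le pJ^{1-1/p}\biggl(\int w^2g_\zeta^p\,d\mu\biggr)^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
Replacing $u$ by $u+c$, we may assume that $c=0$. The set
$E=\{x\in\Om:v(x)\ge u(x)\}$ is relatively closed, since $v-u$ is upper
semicontinuous. Suppose that the exit curves with $\ga([0,l_\ga))\subset E$ have
zero $p$-modulus. We shall show that $w=(v-u)_+$ vanishes identically, which is a
contradiction.

Replacing $u$ by $\min\{u,\sup v\}$ and $v$ by $\max\{v,\inf u\}$ does not
change $w$. After an affine change of values we may thus assume that
$0\le u,v\le1$. We keep the original set $E$, and $w=0$ outside it.

By the Vitali--Carath\'eodory theorem, there is a lower semicontinuous
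$\rho\in L^p(\Om)$, $\rho\ge1$, with infinite integral over every exit curve in $E$.
Let
\[
 \tilde\rho=\begin{cases}
 \rho&\text{on }E,\\ \infty&\text{in }\Om\setm E,\\ 1&\text{on }X\setm\Om.
 \end{cases}
\]
This function is lower semicontinuous on $X$. Its integral over \emph{every} exit
curve is infinite, because a curve meeting the open set $\Om\setm E$ has positive
length there. Thus $\dist_{\tilde\rho}(\,\cdot\,,X\setm\Om)=\infty$ in $\Om$. Let
$h_j$ be the Lipschitz approximations of this function given by
Lemma~\ref{lem-dist}, and put
\[
 \zeta_j=\min\{1,(h_j/N-1)_+\},\quad\text{where }N\ge1.
\]
Then $\zeta_j$ has compact support in $\Om$, $\zeta_j\nearrow1$ in $\Om$, and
$g_{\zeta_j}\le\rho/N$ a.e.\ on $E$.

Apply \eqref{eq-Fried} to $w^4\zeta_j$. As $w\le1$ and $3p\ge p+2$,
Lemma~\ref{lem-Cacc} gives
\begin{align*}
 \int_\Om(w^4\zeta_j)^p\,d\mu
 &\le C\int_\Om\bigl(w^{3p}(g_u+g_v)^p\zeta_j^p+w^{4p}g_{\zeta_j}^p\bigr)\,d\mu\\
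 &\le C\int_\Om w^2g_{\zeta_j}^p\,d\mu
 \le\frac{C}{N^p}\int_\Om\rho^p\,d\mu .
\end{align*}
Letting first $j\to\infty$ and then $N\to\infty$ shows that $v\le u$ a.e. Taking
mean values over small balls, we see that $v\le u$ everywhere, i.e.\ $w\equiv0$.

The last part follows by applying the first part with $0<c<\sup_\Om(v-u)$, if
there is such a $c$.
\end{proof}

\section{Null sets for the capacity $\bCp$}\label{sect-cap}

We recall the capacity from \cite{BBSdir}, for boundary sets only. A function
$\psi\in\Np(\Om)$, $\psi\ge0$, is \emph{admissible} for $E\subset\bdy\Om$ if
$\liminf_{\Om\ni y\to x}\psi(y)\ge1$ for all $x\in E$. The capacity $\bCp(E;\Om)$
is the infimum of $\|\psi\|_{\Np(\Om)}^p$ over such $\psi$. For
$E\subset\bdym\Om$, the capacity $\bCp(E;\Omm)$ is defined in the same way, using
limits with respect to $d_M$. Both capacities are countably subadditive.

\begin{thm}\label{thm-cap}
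Let $E\subset\bdy\Om$ be arbitrary. Then $\bCp(E;\Om)=0$ if and only if the exit
curves ending in $E$ have zero $p$-modulus. The same holds for $E\subset\bdym\Om$
and $\bCp(E;\Omm)$.
\end{thm}

The proof rests on a tightness argument, in which the distances to larger and
larger compact sets are penalized. Such penalizations were used by
Eriksson-Bique--Poggi-Corradini~\cite{EBPC} to handle spaces which are not proper.

\begin{proof}
The two cases are treated together. If $E$ has zero capacity, choose admissible
$\psi_j$ with $\|\psi_j\|_{\Np(\Om)}<2^{-j}$. Then $\sup_\ga\psi_j\ge1$ for all $j$
whenever $\ga$ ends in $E$, and Lemma~\ref{lem-sum} applies.

Conversely, let $\rho\in L^p(\Om)$, $\rho\ge1$, be lower semicontinuous and have
infinite integral over all exit curves ending in $E$. Extend it by $1$ to $X$. For
$x,y\in\Om$, let $\delta(x,y)\in[0,\infty]$ be the infimum of $\int_\ga\rho\,ds$ over
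the rectifiable curves \emph{in} $\Om$ joining $x$ to $y$, with $\delta(x,x)=0$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By
Haj\l asz--Koskela~\cite[Theorem~3.2]{HaKo}, each Lipschitz function $h$ having
$\rho$ as an upper gradient satisfies
\[
 |h(x)-h(y)|\le Cd(x,y)\bigl(\mathcal M(\rho^p)(x)+\mathcal M(\rho^p)(y)\bigr)^{1/p}.
\]
By Lemma~\ref{lem-dist}, the right-hand side also bounds $\dist_\rho(x,\{y\})$.
Moreover, since $\rho\ge1$, we have $\delta(x,y)=\dist_\rho(x,\{y\})$ as soon as the
latter is less than $\dist(x,X\setm\Om)$.

As $\mathcal M(\rho^p)<\infty$ a.e., there are nonempty compact sets $K_j\subset\Om$
on which it is bounded and for which
$\int_{\Om\setm K_j}\rho^p\,d\mu<4^{-jp}$. By the above,
$\delta(x,y)\le C_jd(x,y)$ for all $x,y\in K_j$ with $d(x,y)$ sufficiently small. In
particular, $K_j$ is totally bounded with respect to $\delta$. Put
\[
 \psi_j=\min\{1,2^j\delta(\,\cdot\,,K_j)\}
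 \quad\text{and}\quad
 \Psi_m=\sum_{j=m}^\infty\psi_j .
\]
The restriction of $\psi_j$ to each $K_i$ is continuous, so $\psi_j$ is measurable.
It has the upper gradient $2^j\rho$ and vanishes on $K_j$. Hence
$\|\psi_j\|_{\Np(\Om)}^p\le2^{1-jp}$, and $\|\Psi_m\|_{\Np(\Om)}\to0$.

It remains to see that $\Psi_m$ is admissible for $E$. If not, there are points
$y_k\in\Om$ tending to some $x\in E$, with $\Psi_m(y_k)<1$. Then
$\delta(y_k,K_j)<2^{-j}$ for all $k$ and all $j\ge m$, so the sequence is totally
bounded with respect to $\delta$. Passing to a subsequence, we get
$\delta(y_k,y_{k+1})<2^{-k}$. Joining consecutive points now produces an exit curve
ending at $x$ with $\int_\ga\rho\,ds\le1$, contrary to the choice of $\rho$.
\end{proof}

A point $x\in\bdy\Om$ is \emph{inaccessible} if it is not the end point of any curve,
rectifiable or not, which otherwise lies in $\Om$. The following corollary answers
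both parts of the open problem in \cite[Section~10]{BBSdir}, for all bounded domains.
The corresponding statement for inaccessible prime ends and the prime end capacity is
due to Adamowicz--Shanmugalingam~\cite{AS}.

\begin{cor}\label{cor-inacc}
The set $E$ of inaccessible points in $\bdy\Om$ satisfies $\bCp(E;\Om)=0$. If
$f\in C(\bdy\Om)$ and $h:\bdy\Om\to[-\infty,\infty]$ vanishes outside $E$, then $f+h$
is resolutive with respect to\/ $\Om$ and has the same Perron solution as $f$.
\end{cor}

\begin{proof}
No exit curve ends in $E$, so the first part follows from Theorem~\ref{thm-cap}.
By \cite[Proposition~9.2]{BBSdir}, the second part holds for every set $E$ with
$\bCp(E;\Om)=0$.
\end{proof}

\section{Perron solutions with respect to $\Omm$}\label{sect-Perron}

\emph{In this section, boundary limits are taken with respect to $d_M$ unless
otherwise stated, and q.e.\ means outside a set of zero
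$\bCp(\,\cdot\,;\Omm)$-capacity. We stress that\/ $\clOmm$ need not be compact.}

\begin{deff}
For $f:\bdym\Om\to[-\infty,\infty]$, the class $\UU_f$ consists of the superharmonic
functions $u$ in $\Om$ which are bounded from below and satisfy
$\liminf_{y\to x}u(y)\ge f(x)$ at each $x\in\bdym\Om$. The \emph{Perron solutions} are
\[
 \uP f=\inf_{u\in\UU_f}u\quad\text{and}\quad\lP f=-\uP(-f).
\]
When they agree, $f$ is \emph{resolutive} and we write $Pf$ for the common value.
\end{deff}

Each Perron solution is $p$-harmonic or identically $\pm\infty$. This is proved in
\cite[Theorem~4.1]{BBS2} by an interior argument, which does not depend on the
choice of boundary. Since every exit curve has an end point in $\bdym\Om$,
Theorem~\ref{thm-comp} shows that
\begin{equation}\label{eq-order}
 \lP f\le\uP f\quad\text{for all }f .
\end{equation}

We call $f$ \emph{quasicontinuous} on $\bdym\Om$ if there are sets $E$ of
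arbitrarily small capacity such that $f|_{\bdym\Om\setm E}$ is real-valued and
continuous.

\begin{thm}\label{thm-res}
Let $f:\bdym\Om\to[-\infty,\infty]$ be quasicontinuous, and bounded outside a set of
capacity zero. Then $f$ is resolutive, and $Pf$ is the only bounded $p$-harmonic
function in\/ $\Om$ which tends to $f(\hat\ga)$ along $p$-a.e.\ exit curve $\ga$.
If $\tilde f=f$ q.e., then $\tilde f$ is resolutive and $P\tilde f=Pf$.
\end{thm}

\begin{proof}
We may assume that $0\le f\le1$ q.e. Choose sets $E_j\subset\bdym\Om$ such that
$f|_{\bdym\Om\setm E_j}$ is continuous with values in $[0,1]$, and such that $E_j$ has
an admissible function $\psi_j$ with $\|\psi_j\|_{\Np(\Om)}<2^{-j}$. Let
$\Psi_j=\sum_{i\ge j}\psi_i\in\Np(\Om)$. Its lower limit is at least $1$ on $E_j$.
It is $\infty$ at the points where $f\notin[0,1]$, since these belong to every $E_i$.

It follows that $1+R\Psi_j\in\UU_f$. By \eqref{eq-Fried} and \eqref{eq-R},
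$R\Psi_j\to0$ in $L^p(\Om)$. Thus $\uP f\le1$ a.e., and hence everywhere. Applying
this to $1-f$ and using \eqref{eq-order}, we get $0\le\lP f\le\uP f\le1$. In
particular, both Perron solutions are $p$-harmonic.

Next let
\[
 F_{j,k}(x)=\sup_{y\in\bdym\Om\setm E_j}(f(y)-kd_M(x,y))_+,\quad x\in\clOmm,
\]
where $\sup\varnothing=0$. This function is $k$-Lipschitz with respect to $d_M$, and
so belongs to $\Np(\Om)$. On $\bdym\Om\setm E_j$ it decreases to $f$ as $k\to\infty$.
Consequently
\[
 u_{j,k}:=R(F_{j,k}+\Psi_j)\in\UU_f .
\]
By \eqref{eq-R} and Lemma~\ref{lem-sum}, $p$-a.e.\ exit curve $\ga$ has the following
two properties: $u_{j,k}-F_{j,k}-\Psi_j\to0$ along $\ga$ for all $j$ and $k$, and
$\sup_\ga\Psi_j\to0$ as $j\to\infty$. For such a curve, $\hat\ga\notin E_j$ when $j$
is large, and
\[
 \limsup_{t\to l_\ga-}\uP f(\ga(t))\le F_{j,k}(\hat\ga)+\sup_\ga\Psi_j .
\]
Letting $k\to\infty$ and then $j\to\infty$ shows that this upper limit is at most
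$f(\hat\ga)$. By symmetry, the lower limit of $\lP f$ is at least $f(\hat\ga)$ along
$p$-a.e.\ exit curve. In view of \eqref{eq-order}, both Perron solutions therefore tend
to $f(\hat\ga)$ along $p$-a.e.\ exit curve.

By Theorem~\ref{thm-comp}, at most one bounded $p$-harmonic function has this
property. In particular $\lP f=\uP f$. Finally, $\tilde f$ satisfies the same
assumptions as $f$, and $\tilde f(\hat\ga)=f(\hat\ga)$ for $p$-a.e.\ exit curve by
Theorem~\ref{thm-cap}.
\end{proof}

We can now state the first main result of the paper.

\begin{thm}\label{thm-main}
Let $f$ be bounded and continuous on $\bdym\Om$. Then there is exactly one bounded
$p$-harmonic function $u$ in\/ $\Om$ such that
\begin{equation}\label{eq-bv}
 \lim_{\Om\ni y\to x}u(y)=f(x)\quad\text{for q.e.\ }x\in\bdym\Om .
\end{equation}
The exceptional set can be chosen independently of $f$. Every function which equals
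$f$ q.e.\ is resolutive, with Perron solution $u$.
\end{thm}

\begin{proof}
Let $I\subset\bdy\Om$ be the set of irregular points for the ordinary Dirichlet
problem. By the ordinary Kellogg property, $C_p(I)=0$. Every $x_0\in\bdy\Om\setm I$ has
a barrier, i.e.\ a positive continuous superharmonic function $b$ in $\Om$ such that
$b(y)\to0$ as $d(y,x_0)\to0$, while $\inf_{\Om\setm B(x_0,r)}b>0$ for all $r>0$. For
these facts see \cite[Chapters~10 and~11]{BBbook}. As $p$-a.e.\ curve avoids $I$,
Theorem~\ref{thm-cap} shows that $\Phi^{-1}(I)$ has capacity zero.

Let $x\in\bdym\Om$ with $x_0=\Phi(x)\notin I$, and let $\eps>0$ and $M=\osc f$.
Choose $r>0$ so that $f\le f(x)+\eps$ on $B^M(x,6r)\cap\bdym\Om$, and a barrier $b$ at
$x_0$ with $b\ge M$ outside $B(x_0,r)$. Let $G$ be the union of those components of
$\Om\cap B(x_0,2r)$ which meet $B^M(x,r)$. Then
\[
 \Om\cap B^M(x,r)\subset G\subset B^M(x,5r).
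\]
Let $s=\min\{b,M\}$ in $G$ and $s=M$ in $\Om\setm G$. Since $\Om\cap\bdy G$ does not
meet $B(x_0,2r)$, the function $s$ is continuous, and hence superharmonic by the
pasting lemma. It is nonnegative, and it equals $M$ near each boundary point outside
$B^M(x,6r)$. Thus $f(x)+\eps+s\in\UU_f$ and
\[
 \limsup_{y\to x}Pf(y)\le f(x)+\eps,
\]
where $Pf$ exists by Theorem~\ref{thm-res}. Letting $\eps\to0$, and applying the same
argument to $-f$, we see that $u=Pf$ satisfies \eqref{eq-bv} outside $\Phi^{-1}(I)$.

By Theorem~\ref{thm-cap}, any function satisfying \eqref{eq-bv} tends to $f(\hat\ga)$
along $p$-a.e.\ exit curve. The remaining claims thus follow from
Theorem~\ref{thm-res}.
\end{proof}

\begin{remark}
Let $f\in\Np(\Om)$ be bounded, and let $Hf$ be the $p$-harmonic function with
$Hf-f\in\Np_0(\Om)$. By Theorem~\ref{thm-comp}, $Hf$ is the only bounded $p$-harmonic
function, of finite or infinite energy, having the same limits as $f$ along $p$-a.e.\
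exit curve. If $f$ has a bounded quasicontinuous extension to $\clOmm$ in the sense of
\cite{BBSdir}, then these limits are $f(\hat\ga)$, by Lemma~\ref{lem-sum}, and so
$Pf=Hf$. For compact $\clOmm$ this is contained in \cite[Theorem~7.4]{BBSdir}.

Theorems~\ref{thm-cap} and~\ref{thm-res} hold, with the same proofs, for the
completion of $\Om$ in its inner metric.
\end{remark}

\section{Simply connected planar domains}\label{sect-plane}

\emph{From now on, $X=\C$ with Lebesgue measure, and\/ $\Om$ is a bounded simply
connected domain. The constants $c,C>0$, and those implicit in $\simeq$, depend only
on~$p$.}

\medskip

We write $z=x+iy$, $\HH=\{z:y>0\}$, $D_r(x_0)=\HH\cap B(x_0,r)$ for $x_0\in\R$, and
$D_r=D_r(0)$. Let $\varphi:\HH\to\Om$ be any conformal bijection. A continuous
function $U$ on an open subset of $\HH$ is called a \emph{solution} if
$U\circ\varphi^{-1}$ is $p$-harmonic, and sub- and supersolutions are defined
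similarly. The corresponding equation is
\begin{equation}\label{eq-weighted}
 \dvg(|\varphi'|^{2-p}|\nabla U|^{p-2}\nabla U)=0 .
\end{equation}
The weight $|\varphi'|^{2-p}$ need not even be integrable near the real axis, as the
tip of a slit shows when $p\ge4$. The boundary theory for admissible weights in
Heinonen--Kilpel\"ainen--Martio~\cite{HKM} is therefore not available.

Since $\varphi(x_0+r\,\cdot\,)$ is again a conformal bijection, any estimate whose
constants depend only on $p$ can be translated and dilated. The comparison principle
holds with boundary limits taken in $\overline\HH$: if a subsolution $U$ and a
supersolution $V$ in a bounded open set $W\subset\HH$ satisfy $\limsup(U-V)\le0$ on
$\bdy W$, then $U\le V$. Indeed, $\{U>V+\eps\}\Subset W$ for each $\eps>0$.

Koebe's distortion theorem gives $|\varphi''/\varphi'|\le C/y$ and
$\dist(\varphi(z),\bdy\Om)\simeq y|\varphi'(z)|$, see Pommerenke~\cite{Pomm}. It also
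transfers Harnack's inequality and the interior gradient estimate (see
Lewis~\cite{Lewis}) to solutions. Thus, if $U\ge0$ is a solution in
$B(z,2r)\subset\HH$, then
\begin{equation}\label{eq-Harnack}
 \sup_{B(z,r)}U\le C\inf_{B(z,r)}U
 \quad\text{and}\quad
 |\nabla U(z)|\le\frac{CU(z)}{r}.
\end{equation}

\begin{lem}\label{lem-decay}
There is $\alpha=\alpha(p)\in(0,1)$ with the following property. If $U\le1$ is a
solution in $D_r(x_0)$ with\/ $\limsup U\le0$ at all points of\/ $(x_0-r,x_0+r)$, then
\[
 U(z)\le C\Bigl(\frac{|z-x_0|}{r}\Bigr)^\alpha\quad\text{for }z\in D_r(x_0).
\]
\end{lem}

\begin{proof}
By iteration, it suffices to take $D_r(x_0)=D_4$ and show that $U\le1-c$ in $D_1$. We
dilate $\Om$ so that $\dist(\varphi(i),\bdy\Om)=1$, and use two classical facts.

First, if a boundary arc has harmonic measure at least $c$ at $i$, then there is a
hyperbolic geodesic ray from $i$ to that arc whose image has length at most $C$
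\cite[Corollary~4.18]{Pomm}. Let $\sigma$ be the union of two such rays, ending in
$[-2,-1]$ and $[1,2]$. It is contained in the hyperbolically convex set
$\{z\in\HH:1\le|z|\le2\}$.

Second, there is an absolute constant $\rho>0$ such that $\diam\varphi(T)>20\rho$
for every curve $T$ which crosses $\{z\in\HH:2\le|z|\le3\}$ within this set. Indeed,
the curves in $\HH$ joining $T$ to the segment $S=[i/2,i]$ have conformal modulus at
least $c$. Their images join $\varphi(T)$ to $\varphi(S)$, and these two sets are at
distance at least $c$ by Koebe's theorem. The modulus would thus be too small if
$\diam\varphi(T)$ were small.

Let $u=U\circ\varphi^{-1}$ and $a\in\varphi(\sigma)$. By the second fact, the
component $W$ of $\Om\cap B(a,10\rho)$ containing $a$ lies in $\varphi(D_3)$. Hence
$1-u_+\chi_W$ is nonnegative, continuous and superharmonic in $B(a,10\rho)$. Assume
first that $\dist(a,\bdy\Om)\le\rho$. As $\C\setm\Om$ is connected and unbounded, this
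function then equals $1$ on a continuum in $B(a,3\rho)$ of diameter at least $\rho$.
Such a continuum has $p$-capacity at least $c\rho^{2-p}$ relative to $B(a,6\rho)$.
Comparison with its capacitary potential, and Maz'ya's lower bound for such potentials
\cite[Chapter~6]{HKM}, show that $1-u(a)\ge c$.

If $\dist(a,\bdy\Om)>\rho$, we follow $\varphi(\sigma)$ from $a$ to the first point at
distance $\rho$ from $\bdy\Om$. This arc has length at most $C$, and $1-u$ is
nonnegative and $p$-harmonic in its $\rho$-neighbourhood. Harnack's inequality again
gives $1-u(a)\ge c$. Thus $U\le1-c$ on $\sigma$, and by the comparison principle also
in the region below $\sigma$, which contains $D_1$.
\end{proof}

Let $\PP$ be the class of positive solutions $U$ in $D_4$ which tend to $0$ at all
points of $(-4,4)$ and satisfy $U(i)=1$. The next proof is the usual argument for
Carleson estimates, as in Caffarelli--Fabes--Mortola--Salsa~\cite{CFMS}.

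\begin{lem}\label{lem-growth}
There is $N=N(p)\ge1$ such that every $U\in\PP$ satisfies
\begin{equation}\label{eq-growth}
 cy^N\le U(z)\le Cy^\alpha\quad\text{for }z\in D_2 .
\end{equation}
\end{lem}

\begin{proof}
Repeated use of \eqref{eq-Harnack} gives $cy^N\le U\le Cy^{-N}$ in $D_{7/2}$. Assume
that $M=U(z_0)$ is large for some $z_0\in D_3$. Then $y_0\le CM^{-1/N}$. By
Lemma~\ref{lem-decay}, there is $z_1$ with $|z_1-z_0|\le Cy_0$ and $U(z_1)\ge2M$.
Continuing, we find points with
\[
 U(z_k)\ge2^kM\quad\text{and}\quad|z_{k+1}-z_k|\le C(2^kM)^{-1/N}.
\]
If $M$ exceeds a constant depending only on $p$, they all stay in $D_{7/2}$, where $U$
is bounded. This is impossible, so $U\le C$ in $D_3$. The upper bound now follows from
Lemma~\ref{lem-decay} in $D_1(x)$.
\end{proof}

The gradient estimate below is essentially the fundamental inequality of
Lewis--Nystr\"om--Poggi-Corradini~\cite{LNP}. We include a proof of the form we need.

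\begin{prop}\label{prop-G}
There is a smooth positive solution $G$ in the strip\/ $\{0<y<4\}$ which tends to\/
$0$ at all real points and satisfies $G(i)=1$,
\begin{equation}\label{eq-G}
 |\nabla G|\simeq\frac Gy\quad\text{and}\quad|D^2G|\le\frac{CG}{y^2}.
\end{equation}
\end{prop}

\begin{proof}
Let $B$ be the closed disc with centre $a=\varphi(300i)$ and radius
$\frac12\dist(a,\bdy\Om)$. Let $h$ be the $p$-harmonic function in $\Om\setm B$ with
continuous boundary values $1$ on $\bdy B$ and $0$ on $\bdy\Om$. By the Schwarz lemma,
$y\ge100$ on $\varphi^{-1}(B)$. Hence $G=h\circ\varphi/h(\varphi(i))$ is a positive
solution in $\{0<y<100\}$, which tends to $0$ on $\R$.

The complex gradient of a planar $p$-harmonic function is quasiregular, with
dilatation depending only on $p$, see Manfredi~\cite{Manfredi}. Moreover,
$\nabla h\ne0$, see \cite{BL} and \cite{LNP}. (Near a critical point with value $t$, the
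sign of $h-t$ would alternate in at least four sectors. But when $h$ is extended by
$0$ and $1$, both $\{h>t\}$ and $\{h<t\}$ are connected, by the maximum principle.) In
particular $h$ is smooth. Also, $\log|\nabla h\circ\varphi|$ is locally the real part
of a quasiregular map, and so solves a linear equation in divergence form with
ellipticity depending only on $p$.

Fix $z$ with $0<y<4$. The upper bound for $|\nabla G|$ is given by
\eqref{eq-Harnack}. Lemma~\ref{lem-growth}, applied to $G(x+y\,\cdot\,)/G(z)$, gives
$\delta=\delta(p)\in(0,1)$ such that $G(x+i\delta y)\le\frac12G(z)$. Thus
$|\nabla G(z')|\ge G(z)/2y$ at some point $z'$ between $x+i\delta y$ and $z$. In the set
\[
 T=\bigcup_{\delta y\le t\le y}B(x+it,t/2)
\]
we have $|\nabla G|\le CG(z)/y$ and $|\varphi'|\simeq|\varphi'(z)|$. Therefore the
nonnegative function
\[
 \log\sup_T|\nabla h\circ\varphi|-\log|\nabla h\circ\varphi|
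\]
is at most $C$ at $z'$. By Harnack's inequality for the linear equation, it is at most
$C$ also at $z$. This proves the lower bound for $|\nabla G(z)|$.

By the interior $C^{1,\alpha}$ estimate \cite{Lewis}, $|\nabla h|$ is comparable to a
constant in a disc of radius $cy|\varphi'(z)|$ about $\varphi(z)$. There $h$ solves a
uniformly elliptic equation in nondivergence form whose coefficients are H\"older
continuous on the scale of the disc. Schauder's estimate and the bound for
$\varphi''/\varphi'$ now give $|D^2G(z)|\le C|\nabla G(z)|/y$.
\end{proof}

We call any $G$ with these properties a \emph{reference solution}. If $x_0\in\R$ and
$0<r\le1$, then $G(x_0+r\,\cdot\,)/G(x_0+ir)$ is a reference solution for
$\varphi(x_0+r\,\cdot\,)$, with the same constants.

\section{The boundary Harnack inequality}\label{sect-BHI}

The main estimate for planar domains is as follows.

\begin{thm}\label{thm-BHI}
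There are $C,\beta>0$, depending only on $p$, with the following property. If $U$ and
$V$ are positive solutions in $D_{4r}(x_0)$ which tend to\/ $0$ at all points of\/
$(x_0-4r,x_0+4r)$, then
\[
 \biggl|\log\frac{U(z)}{V(z)}-\log\frac{U(z')}{V(z')}\biggr|
 \le C\Bigl(\frac{|z-z'|}{r}\Bigr)^\beta
 \quad\text{for }z,z'\in D_r(x_0).
\]
\end{thm}

We shall compare both functions with a reference solution $G$, using barriers of the
form $F(G(z),x)$. Convexity of $F$ in its first variable contributes a term of order
$y^{-2}$ to the equation, while the dependence on $x$ only contributes terms of order
$y^{-1}$. Put $\kappa=1/(2N)$, so that by \eqref{eq-growth},
\begin{equation}\label{eq-yG}
 y\le CG(z)^{2\kappa}\quad\text{in }D_2 .
\end{equation}

\begin{lem}\label{lem-barrier}
There is $C_0=C_0(p)$ with the following property. Let $F(t,x)$ be smooth for\/
$0<t<t_0$ and\/ $|x|<1$, and assume that, with a fixed choice of sign,
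\begin{equation}\label{eq-crit}
 \min\{tF_t,\pm t^2F_{tt}\}>C_0t^{2\kappa}E,
 \quad\text{where }E=|F_x|+t|F_{tx}|+|F_{xx}| .
\end{equation}
Then $W(z)=F(G(z),x)$ is a subsolution\/ \textup{(}for the sign $+$\textup{)} or a
supersolution\/ \textup{(}for the sign $-$\textup{)} in\/
$\{z\in D_2:|x|<1,\ G(z)<t_0\}$.
\end{lem}

\begin{proof}
For smooth functions with nonvanishing gradient, the left-hand side of
\eqref{eq-weighted} is a positive multiple of
\[
 \NN U=A(\nabla U):D^2U+b\cdot\nabla U,
\]
where
\[
 A(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}
 \quad\text{and}\quad
 b=(2-p)\nabla\log|\varphi'| .
\]
The eigenvalues of $A(\xi)$ are $1$ and $p-1$, and $|b|\le C/y$.

Let $t=G(z)$. We have $\nabla W=F_t\nabla G+F_xe_1$. If $C_0$ is large, then
\eqref{eq-G}, \eqref{eq-yG} and \eqref{eq-crit} show that
$F_t|\nabla G|>2|F_x|$. Hence $\nabla W\ne0$, and $A_W=A(\nabla W)$ satisfies
\[
 |A_W-A(\nabla G)|\le\frac{C|F_x|}{F_t|\nabla G|}.
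\]
Subtracting $F_t\NN G=0$ from $\NN W$, we find that
\begin{align*}
 \NN W&=F_{tt}A_W\nabla G\cdot\nabla G+F_t(A_W-A(\nabla G)):D^2G\\
 &\quad+2F_{tx}A_W\nabla G\cdot e_1+F_{xx}A_We_1\cdot e_1+F_x\,b\cdot e_1 .
\end{align*}
By \eqref{eq-G}, the last four terms are at most $CE/y$ in absolute value. Thus
\[
 \pm y^2\NN W\ge ct^2|F_{tt}|-CyE\ge ct^2|F_{tt}|-Ct^{2\kappa}E>0,
\]
provided that $C_0$ is large.
\end{proof}

We use two pairs of barriers. Let $\tau=\alpha/N<1$, and fix smooth even functions
$q_+:[-1,1]\to[1,1/\tau]$ and $q_-:[-1,1]\to[\tau,1]$ which equal $1$ on
$[-\frac12,\frac12]$ and satisfy $q_+(1)=1/\tau$ and $q_-(1)=\tau$. Put
\begin{align*}
 F^\pm(t,x)&=t^{q_\pm(x)}(1\pm t^\kappa),\\
 F^\pm_\eps(t,x)&=t\bigl(1\pm\eps(1+t^\kappa-2x^2)\bigr),\quad0<\eps\le\tfrac1{10}.
\end{align*}

\begin{lem}\label{lem-F}
There is $t_0=t_0(p)>0$ such that $F^\pm$ and $F^\pm_\eps$ satisfy \eqref{eq-crit},
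with the corresponding sign, for\/ $0<t<t_0$.
\end{lem}

\begin{proof}
For $F=F^\pm$, $q=q_\pm(x)$ and small $t$, we have $E\le Ct^q(\log t)^2$,
$tF_t\ge ct^q$ and
\[
 \pm t^2F_{tt}=t^q\bigl(q|q-1|+(q+\kappa)(q+\kappa-1)t^\kappa\bigr)\ge ct^{q+\kappa}.
\]
For the last inequality, note that the second term in the bracket is at least
$\frac12\kappa t^\kappa$ if $q\ge1-\frac12\kappa$. Otherwise the first term is at least
$\frac12\tau\kappa$ and dominates for small $t$. Now \eqref{eq-crit} follows, since
$t^\kappa(\log t)^2\to0$.

For $F=F_\eps^\pm$ and $t<1$, we have $E\le12\eps t$, $tF_t\ge\frac12t$ and
$\pm t^2F_{tt}\ge\eps\kappa t^{1+\kappa}$. So \eqref{eq-crit} holds for small $t$,
uniformly in $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-BHI}]
We may assume that $x_0=0$, $r=1$ and $U,V\in\PP$. Let $G$ be a reference solution. It
is enough to show that $U/G\simeq1$ in $D_2$ and that $U/G$ is H\"older continuous in
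$D_1$, with constants depending only on $p$.

By \eqref{eq-growth}, there is $\theta=\theta(p)\in(0,\frac12]$ such that $G<t_0$ and
$G^\kappa\le\frac12$ on the closure of the rectangle
\[
 Q=(-1,1)\times(0,\theta).
\]
By Lemmas~\ref{lem-barrier} and~\ref{lem-F}, $F^+(G,x)$ and $F_\eps^+(G,x)$ are
subsolutions in $Q$, while $F^-(G,x)$ and $F_\eps^-(G,x)$ are supersolutions. They all
tend to $0$ at the bottom side of $Q$, and so does $U$.

\medskip
\emph{Step} 1. \emph{The ratio is bounded.}
Applying \eqref{eq-growth} to both $U$ and $G$, we see that
$cG^{1/\tau}\le U\le CG^\tau$ in $D_2$, and that $U\simeq G\simeq1$ on the top side of
$Q$. Hence
\[
 cF^+(G,x)\le U\le CF^-(G,x)
\]
on the vertical sides and the top side. By the comparison principle this holds
throughout $Q$. As $q_\pm=1$ on $[-\frac12,\frac12]$, we get $U\simeq G$ in $D_\theta$.

Now apply this after the change of variables $z\mapsto x_1+\frac12z$, where
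$|x_1|\le2$. Since $U\simeq G\simeq1$ at $x_1+\frac12i$, we obtain $U\simeq G$ at all
points of $D_2$ with $y<\frac12\theta$. At the other points of $D_2$ this follows from
\eqref{eq-growth}.

\medskip
\emph{Step} 2. \emph{The oscillation decreases.}
Let $m$ and $M$ be the infimum and supremum of $U/G$ in $D_2$. Then
$c\le m\le1\le M\le C$. The nonnegative function $U-mG$ is a weak solution in $D_2$ of
a linear equation in divergence form, with the symmetric coefficient matrix
\[
 |\varphi'|^{2-p}\int_0^1|\xi_s|^{p-2}A(\xi_s)\,ds,
 \quad\text{where }\xi_s=s\nabla U+(1-s)m\nabla G .
\]
Its eigenvalues are comparable to $|\varphi'|^{2-p}(|\nabla U|+m|\nabla G|)^{p-2}$. In
$\{z\in D_2:y>\frac12\theta\}$, this is comparable to the constant $|\varphi'(i)|^{2-p}$,
by Koebe's theorem, \eqref{eq-Harnack}, \eqref{eq-growth} and \eqref{eq-G}. Moser's
Harnack inequality therefore shows that $U-mG\ge c(1-m)$ on the top side of $Q$.
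Similarly, $MG-U\ge c(M-1)$ there. Thus, with a small $c_1=c_1(p)>0$, the numbers
$\eps=c_1(1-m)$ and $\eps'=c_1(M-1)$ are at most $\frac1{10}$ and
\[
 m(1+2\eps)G\le U\le M(1-2\eps')G\quad\text{on the top side of }Q.
\]
On the vertical sides, $F^+_\eps(G,x)\le G\le F^-_{\eps'}(G,x)$. The comparison
principle gives
\[
 mF^+_\eps(G,x)\le U\le MF^-_{\eps'}(G,x)\quad\text{in }Q.
\]
(If $\eps$ or $\eps'$ is zero, the corresponding inequality is trivial.) In $D_\theta$
we have $1-2x^2\ge\frac12$, and hence
$m(1+\frac12\eps)\le U/G\le M(1-\frac12\eps')$. It follows that
\begin{equation}\label{eq-osc}
 \osc_{D_\theta}\frac UG\le(1-c)\osc_{D_2}\frac UG .
\end{equation}

\medskip
\emph{Step} 3. \emph{Conclusion.}
Inequality \eqref{eq-osc} is not affected by multiplying $U$ and $G$ by constants, and
it can be translated and dilated. Iterating it gives $\beta=\beta(p)\in(0,\frac12]$ such
that
\[
 \osc_{D_s(x_1)}\frac UG\le Cs^{2\beta}\quad\text{for }|x_1|\le1\text{ and }0<s\le1 .
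\]
Let $z,z'\in D_1$ and $s=|z-z'|^{1/2}$. By Step~1 we may assume that $s\le\frac13$. If
$y<2s$, then both points belong to $D_{3s}(x)$. If $y\ge2s$, then \eqref{eq-Harnack}
shows that $|\nabla(U/G)|\le C/s$ on the segment between them. In either case, the
values of $U/G$ at $z$ and $z'$ differ by at most $C|z-z'|^\beta$.
\end{proof}

\section{Prime ends and the $p$-Martin boundary}\label{sect-Martin}

Let $\clOmC=\Om\cup\bdy_C\Om$ be Carath\'eodory's prime end compactification. By his
theorem, each conformal map from the unit disc $\DD$ onto $\Om$ extends to a
homeomorphism $\overline\DD\to\clOmC$, see \cite[Chapter~2]{Pomm}. We first show that
all prime ends are regular, including the inaccessible ones.

\begin{thm}\label{thm-Dir-prime}
Every $f\in C(\bdy_C\Om)$ has exactly one extension $u\in C(\clOmC)$ which is
$p$-harmonic in\/ $\Om$. In particular, $f$ is resolutive with respect to $\bdy_C\Om$.
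\end{thm}

\begin{proof}
Let $\psi:\DD\to\Om$ be a conformal bijection. Regard $f$ as a function on $\bdy\DD$,
with modulus of continuity $\omega$. For $0<s<1$, the map $\psi_s(z)=\psi(sz)$ takes
$\DD$ onto a smooth simply connected domain. Let $u_s$ be the $p$-harmonic function in
this domain such that $u_s\circ\psi_s$ has the continuous boundary values $f$.

Fix $\zeta\in\bdy\DD$ and $0<r\le1$. We transfer Lemma~\ref{lem-decay} to $\DD$ by the
M\"obius map taking $0$ to $\zeta$ and $i$ to $0$, and apply it to multiples of
$\pm(u_s\circ\psi_s-f(\zeta))-\omega(r)$. This gives
\[
 |u_s(\psi_s(z))-f(\zeta)|\le\omega(r)+C\Bigl(\frac{|z-\zeta|}{r}\Bigr)^\alpha\osc f
 \quad\text{for }z\in\DD,
\]
with constants independent of $s$. Along a sequence $s\to1$, the uniformly bounded
functions $u_s$ converge locally uniformly to a $p$-harmonic function $u$ in $\Om$. Then
$u\circ\psi$ satisfies the same estimate, and so tends to $f(\zeta)$ at each $\zeta$.
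Uniqueness follows from the comparison principle. So does resolutivity, since $u$
belongs to both Perron classes.
\end{proof}

\begin{deff}
Fix $a_0\in\Om$ and let $a\in\clOmC\setm\{a_0\}$. A \emph{kernel function} at $a$ is a
positive $p$-harmonic function $K$ in $\Om\setm\{a\}$, with $K(a_0)=1$, which tends to
$0$ at every prime end other than $a$.
\end{deff}

For $a\in\Om$, the boundary condition just says that $K$ vanishes continuously on
$\bdy\Om$, and the normalized $p$-harmonic Green function with pole at $a$ is a kernel
function. The \emph{$p$-Martin boundary} is the set of locally uniform limits of such
functions as the poles tend to $\bdy\Om$, with the topology of locally uniform
convergence.

\begin{thm}\label{thm-Martin}
Let\/ $\Om\subset\C$ be a bounded simply connected domain and\/ $1<p<\infty$.
\begin{enumerate}
\item At each prime end $\xi$ there is exactly one kernel function $K_\xi$. It is
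minimal, i.e.\ every $p$-harmonic function $u$ with\/ $0<u\le K_\xi$ is a multiple of
$K_\xi$.
\item Let $a_j\in\Om$ tend to $\bdy\Om$, and let $K_j$ be kernel functions at $a_j$. Then
$K_j$ converges locally uniformly if and only if $a_j$ converges to a prime end $\xi$,
and in that case the limit is $K_\xi$.
\item The map $\xi\mapsto K_\xi$ is a homeomorphism from $\bdy_C\Om$ onto the $p$-Martin
boundary.
\end{enumerate}
\end{thm}

\begin{proof}
Given $\xi$, choose $\varphi:\HH\to\Om$ so that $\varphi(i)=a_0$ and $\infty$
corresponds to $\xi$. Consider any sequence of positive solutions $U_j$ in $D_{R_j}$,
where $R_j\to\infty$, which tend to $0$ on $(-R_j,R_j)$ and satisfy $U_j(i)=1$. Such
sequences exist: use the construction in the proof of Proposition~\ref{prop-G} with
$a=\varphi(3R_ji)$. By Theorem~\ref{thm-BHI},
\[
 \biggl|\log\frac{U_j(z)}{U_k(z)}\biggr|
 \le C\biggl(\frac{|z-i|}{\min\{R_j,R_k\}}\biggr)^\beta
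 \quad\text{when }\max\{1,|z|\}<\tfrac14\min\{R_j,R_k\}.
\]
Hence there is a positive solution $U$ in $\HH$ such that $U_j/U\to1$ uniformly on
bounded subsets of $\HH$. In particular, $U$ tends to $0$ at all real points. Interlacing
two sequences shows that $U$ does not depend on the sequence.

Thus $K_\xi=U\circ\varphi^{-1}$ is a kernel function at $\xi$. Moreover, if
$a_j\to\xi$ in $\clOmC$ and $K_j$ is any kernel function at $a_j$, then the above
applies to $U_j=K_j\circ\varphi$, and so
\begin{equation}\label{eq-conv}
 K_j\to K_\xi\quad\text{locally uniformly in }\Om .
\end{equation}
Taking $a_j=\xi$ proves uniqueness. Minimality follows, since $u/u(a_0)$ is a kernel
function at $\xi$.

By the maximum principle, $K_\xi$ does not tend to $0$ at $\xi$. The map
$\xi\mapsto K_\xi$ is therefore injective, and it is continuous by \eqref{eq-conv}. As
$\clOmC$ is compact, (b) follows from \eqref{eq-conv} and the injectivity. The map is
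thus a continuous bijection from the compact space $\bdy_C\Om$ onto the $p$-Martin
boundary, which proves (c).
\end{proof}

\section{Examples and applications}\label{sect-ex}

\begin{example}
(Jordan domains and the slit disc) If $\Om$ is a Jordan domain, then
$\clOmC=\overline\Om$. By Theorem~\ref{thm-Martin}, for each $x\in\bdy\Om$ there is then,
up to a constant factor, exactly one positive $p$-harmonic function in $\Om$ which
vanishes continuously on $\bdy\Om\setm\{x\}$. This includes snowflakes, spirals, cusps
and boundaries of positive area. In the slit disc there are exactly two points of the
$p$-Martin boundary over each point of the slit other than the tip.
\end{example}

\begin{example}
(The comb) Let
\[
 \Om=((0,2)\times(-1,1))\setm\bigl(\{2^{-j}:j=0,1,\dots\}\times[0,1)\bigr),
\]
with gaps $T_j=(2^{-j},2^{1-j})\times(0,1)$. The midpoints of the gaps are at mutual
Mazurkiewicz distance at least $\frac12$, so $\clOmm$ is not compact. Given arbitrary
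$\lambda_j\in\R$, let $f=y\sin\lambda_jy$ in $T_j$, and $f=0$ in the rest of $\Om$. Then
$f$ extends continuously to $\clOmm$. Indeed, a small ball about a point with $y>0$ meets
only one gap, and $|f|\le y_+$ everywhere. Theorem~\ref{thm-main} therefore applies,
although $f$ is not uniformly continuous on $\bdym\Om$ if $\lambda_j\to\infty$. All
points of $\bdy\Om$ are regular, and so the proof of that theorem shows that the boundary
values are attained everywhere on $\bdym\Om$.

The segment $\{0\}\times[0,1]$ is the impression of a single prime end, and thus gives a
single point of the $p$-Martin boundary, for every $p$.
\end{example}

The last example shows that the boundedness assumptions in Theorems~\ref{thm-comp}
and~\ref{thm-main} are needed, even when there is no exceptional set.

\begin{example}
(The snake) Let $\Om$ be the square $(0,1)^2$ with the slits
\[
 \{2^{1-2j}\}\times\bigl(0,\tfrac23\bigr]
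 \quad\text{and}\quad
 \{2^{-2j}\}\times\bigl[\tfrac13,1\bigr),\quad j=1,2,\dots,
\]
removed. The horizontal crosscuts at height $\frac12$ between consecutive slits define a
prime end $\xi$, whose impression is the left side of the square. A connected set of
diameter less than $\frac13$ cannot pass two consecutive slits. Hence every $d_M$-Cauchy
sequence stays away from the left side, and thus from $\xi$. It follows that the positive
$p$-harmonic function $K_\xi$ tends to $0$ at every point of $\bdym\Om$, and along every
exit curve. By Theorem~\ref{thm-comp} it is unbounded.
\end{example}

\end{document}
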